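\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\frakz}{\mathfrak z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
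\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rps}{R^{\mathrm{ps}}_{\overline\Theta}}

\begin{document}

\title{A functional equation for $G$-valued pseudocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80, 13A50; Secondary 14M35, 20G05}
\keywords{Pseudocharacter, determinant law, invariant theory, good filtration, deformation theory}

\begin{abstract}
We prove a first and a second fundamental theorem for the simultaneous conjugation invariants of a possibly disconnected reductive group $G$, after inverting the order of the component group and the primes less than twice the Coxeter number. We show that all invariants, in any number of variables, are linear combinations of word substitutions of a single invariant, and that all relations follow from finitely many. We deduce that a $G$-pseudocharacter of a group $\Gamma$ in the sense of V.~Lafforgue, over any coefficient ring, is the same as one function on a fixed power of $\Gamma$ satisfying one quadratic functional equation.
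\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a group and let $k$ be an algebraically closed field of characteristic $\neq 2$. A function $T:\Gamma\to k$ with $T(1)=1$ is half the trace of a representation $\Gamma\to\SL_2(k)$ if and only if it satisfies d'Alembert's equation
$$2\,T(x)T(y)=T(xy)+T(xy^{-1}),$$
see \cite[Lemma 1.9, Theorem 2.12]{Che}. The pseudocharacters of Wiles \cite{Wil} and Taylor \cite{Tay} and the determinant laws of Chenevier \cite{Che} describe representations in $\GL_n$ in the same spirit, by finitely many functions subject to finitely many identities.

For a general reductive group $G$ one uses the $G$-pseudocharacters of V.~Lafforgue \cite[\S 11]{Laf}, whose deformation theory was developed in \cite{BHKT,Qua,PQ}. Their definition is infinite. A $G$-pseudocharacter assigns a function on $\Gamma^m$ to every conjugation invariant function on $G^m$, for every $m$, and these functions have to satisfy every identity which holds among the invariants. To arrive at a finite definition one needs generators and relations for the invariant rings of all $G^m$ at once.

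In characteristic $0$, finite generation and finite presentation were studied by Weidner \cite{Wei}, starting from Weyl's polarization theorem. That theorem fails in positive characteristic, where Derksen and Makam \cite{DM} recover it for very large $p$. For classical groups generators are known by the work of Donkin \cite{Don} and Zubkov \cite{Zub}, and Quast \cite[\S 4]{Qua} uses them case by case to prove finite generation. Emerson and Morel \cite{EM} identify $\GL_n$-pseudocharacters with determinant laws, and Moakher and Quast \cite{MQ} propose a symplectic analog. We know of no finite description of $G$-pseudocharacters over arbitrary rings in residue characteristic $p$ for spin groups or exceptional groups.

We give such a description for all types. Let $h$ be the largest Coxeter number of a simple factor of $G^0$, with $h=1$ if $G^0$ is a torus. We work under the following hypothesis.
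\begin{itemize}
\item[$(*)$] $\calO$ is a principal ideal domain of characteristic $0$, finitely generated over $\bbZ$. The $\calO$-group scheme $G$ is generalized reductive, $G^0$ is split, $G/G^0$ is constant and $G\to G/G^0$ has a scheme-theoretic section. The integer $(2h-1)!\cdot|G/G^0|$ is invertible in $\calO$.
\end{itemize}
This covers Chevalley groups and $L$-groups $\widehat G\rtimes\Delta$ over a localization of $\bbZ$. Everything below passes to arbitrary $\calO$-algebras by base change. So the results apply to these groups over $\bbZ_p$ and $\Fpbar$ when $p\geq 2h$ and $p\nmid|G/G^0|$.

\begin{maintheorem}[Theorem \ref{equation}]\label{ThmA}
Assume $(*)$. There are an integer $N$, an invariant $\tau\in\calO[G^N]^{G^0}$, scalars $c_j\in\calO$ and $N$-tuples of words $w_j$, finite in number, with the following property. For every group $\Gamma$ and every commutative $\calO$-algebra $R$, the map $\Theta\mapsto\Theta_N(\tau)$ is a bijection from the $G$-pseudocharacters of $\Gamma$ over $R$ to the functions $T:\Gamma^N\to R$ such that $T(1,\dots,1)=1$ and
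\begin{equation}\label{FE}
T(x)\,T(y)=\sum_j c_j\,T(w_j(x,y,u)).
\end{equation}
Here $x,y$ range over $\Gamma^N$ and $u$ ranges over a further fixed power of $\Gamma$. The pseudocharacter is continuous if and only if $T$ is.
\end{maintheorem}

The equation does not depend on $\Gamma$, on $R$ or on the residue characteristic. Theorem \ref{ThmA} combines two results in invariant theory. The first is stronger than finite generation, because it involves no products of generators.

\begin{maintheorem}[Theorem \ref{FFT}]\label{ThmB}
Assume $(*)$. There are an integer $N$ and an invariant $\tau\in\calO[G^N]^{G^0}$ such that, for every $m$, the $\calO$-module $\calO[G^m]^{G^0}$ is spanned by the functions $\tau(w_1,\dots,w_N)$, where $w_1,\dots,w_N$ are words in $m$ variables.
\end{maintheorem}

For $\GL_n$ this follows from Donkin's theorem and the multiplicativity of the determinant. For general $G$ it is, to our knowledge, new even over $\mathbb C$.

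\begin{maintheorem}[Theorem \ref{SFT}, Corollary \ref{fp}]\label{ThmC}
Assume $(*)$. There is an integer $N'$ such that every family of homomorphisms $\Theta_n:\calO[G^n]^{G^0}\to\Map(\Gamma^n,R)$ for $n\leq N'$, compatible with substitution of words, extends uniquely to a $G$-pseudocharacter. The $\calF$-$\calO$-algebra $\calO[G^\bullet]^{G^0}$ of \cite{Qua} is finitely presented.
\end{maintheorem}

Thus a pseudocharacter can be glued from subgroups with a bounded number of generators. For representations and their deformations we obtain the following.

\begin{maintheorem}[Theorem \ref{deformation}]\label{ThmD}
Assume $(*)$, and call $T$ as in Theorem \ref{ThmA} a solution.
\begin{enumerate}
\item The solutions with values in an algebraically closed field $k$ over $\calO$ are in bijection with the $G^0(k)$-conjugacy classes of $G$-completely reducible representations $\Gamma\to G(k)$.
\item Let $\Gamma$ be profinite and let $\overline\Theta$ be a continuous $G$-pseudocharacter over a finite field, with coefficient ring $\Lambda$ over $\calO$. Then $\Rps$ pro-represents the continuous solutions lifting $\overline\Theta_N(\tau)$, and integration of the universal solution is a surjection of $\Lambda$-modules $\Lambda[[\Gamma^N]]\to\Rps$.
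\end{enumerate}
\end{maintheorem}

We do not treat the primes $p<2h$, and we do not claim that this bound is optimal. Nor do we compute $N$ or the equation. The condition on $|G/G^0|$ is necessary for Theorem \ref{ThmB}, see Remark \ref{necessary}.

The proofs are local on the character varieties of free groups. After a change of generators every closed point has the form $(z_1,\dots,z_s,1,\dots,1)$ with $s$ bounded. This uses a theorem of Kov\'acs and Robinson \cite{KRo}, which depends on the classification of finite simple groups. Near such a point we may replace $G^{s+m}$ by $G^s\times\frakg^m$. There we use the Cauchy filtration, as in \cite{DM}, and the associated graded algebras of Grosshans \cite{Gro}. The main step is Proposition \ref{products}. We write each invariant as a trace on the adjoint representation, merge a long product of invariants into few traces, and rearrange these traces modulo commutators.

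\textbf{Organization of the paper.} Section \ref{secgroups} collects the consequences of $(*)$ that we need. Section \ref{secLie} treats the invariants of $G^s\times\frakg^m$ uniformly in $m$. We prove Theorem \ref{ThmB} in Section \ref{secFFT} and Theorem \ref{ThmC} in Section \ref{secSFT}. Theorems \ref{ThmA} and \ref{ThmD} are deduced in Section \ref{secPC}.

\textbf{Conventions.} We assume $(*)$ from now on, and write $H=G^0$, $\Delta=G/G^0$, $\frakg=\operatorname{Lie}H$ and $d=\operatorname{rank}_{\calO}\frakg$. Invariants are scheme-theoretic. We write $F_m$ for the free group on $x_1,\dots,x_m$, and $F_{s,m}$ for the free group on $z_1,\dots,z_s,x_1,\dots,x_m$. The letter $F$ denotes a free group of finite rank, and $\calF$ is the category of these groups.

\section{Generalized reductive group schemes}\label{secgroups}

\subsection{Definitions}
Put $\calA(F)=\calO[\Hom(F,G)]^H$ and $\calA(m)=\calA(F_m)=\calO[G^m]^H$. Then $\calA$ is a functor from $\calF$ to commutative $\calO$-algebras, that is, an $\calF$-$\calO$-algebra. For $f\in\calA(n)$ and $w\in F^n$ we write $f(w)\in\calA(F)$ for the image of $f$ under the corresponding map $F_n\to F$. A \emph{$G$-pseudocharacter} of $\Gamma$ over $R$ is a homomorphism of $\calF$-$\calO$-algebras $\calA\to\Map(\Gamma^\bullet,R)$. This agrees with Lafforgue's definition \cite[\S 3.6]{Qua}.

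A subfunctor of $\calO$-modules of $\calA$ is \emph{finitely spanned} if it is spanned by the substitutions of finitely many elements. The span of the products of two finitely spanned subfunctors is finitely spanned, as one sees by using disjoint sets of variables.

We fix a closed immersion $G\to\GL(V_0)$ with $V_0$ free of rank $v$. We use the following known results.
\begin{enumerate}
\item[(I)] The $H$-module $\calO[G^m]$ has a good filtration. Tensor products of modules with good filtration have a good filtration. Such modules have no higher cohomology, and their invariants commute with base change \cite[\S\S 2.2--2.4]{Qua}. For finite free modules, the existence of a good filtration can be checked on geometric fibers \cite[II.B.9]{Jan}.
\item[(II)] If $H$ acts on a finitely generated $\calO$-algebra $S$, then $S^H$ is finitely generated and $\Spec S\to\Spec S^H$ is surjective on geometric points \cite{Ses}.
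\item[(III)] $\calA(F)$ is finite over the subalgebra generated by the coefficients of the characteristic polynomials on $V_0$ of the elements of $F$, and this subalgebra is finitely generated. This combines \cite[Theorem 1]{Cot} with \cite{Don}.
\item[(IV)] For $k$ algebraically closed, the $G$-pseudocharacters over $k$ correspond to the $H(k)$-conjugacy classes of $G$-completely reducible representations \cite[Theorem A]{Qua}. In particular every homomorphism $\calA(F)\to k$ comes from such a representation.
\end{enumerate}

\subsection{The Lie algebra}
The primes $\leq h$ are invertible in $\calO$. Hence the order of the Weyl group is invertible, and $\frakg=\frakz\oplus\frakg'$, where $H$ acts trivially on $\frakz$ and $\frakg'$ is the Lie algebra of the derived group. The Killing form $\kappa$ is perfect on $\frakg'$.

Let $L_\lambda$ be the Schur functor of a partition $\lambda$, normalized so that $L_\lambda(\calO^m)=\nabla_m(\lambda)$ is the induced $\GL_m$-module of highest weight $\lambda$. The next lemma is well known.

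\begin{lemma}\label{schur}
For all $\lambda$ and $r$, the $H$-module $L_\lambda((\frakg^*)^{\oplus r})$ has a good filtration.
\end{lemma}

\begin{proof}
We may work over an algebraically closed field of characteristic $p\geq 2h$. By \cite[3.2.6]{HM} it suffices that the exterior algebra of $(\frakg^*)^{\oplus r}$ has a good filtration. By (I) we reduce to $\bigwedge\frakg$ for $H$ simple and simply connected. Then $p$ is odd, and $\bigwedge\frakg$ is isomorphic to the Clifford algebra of $(\frakg,\kappa)$. This is a sum of one or two copies of $S\otimes S^*$, where $S$ is the spin module. The characters of $S$ and $S^*$ are multiples of $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$, the character of $\nabla(\rho)$. As $\langle2\rho,\alpha^\vee\rangle\leq 2h-2<p$ for all roots $\alpha$, the module $\nabla(\rho)$ is simple \cite[II.5.6]{Jan}. So all composition factors of $S$ and $S^*$ are $\nabla(\rho)$, and we conclude by (I).
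\end{proof}

\begin{lemma}\label{nilpotent}
Let $k$ be an algebraically closed field over $\calO$. There is an identity
$$(\ad\xi)^{2h-1}=\sum_i b_i(\xi)\Psi_i(\xi)$$
on $\frakg_k$, where the $b_i\in k[\frakg]^H$ are homogeneous of degree between $1$ and $h$, and the $\Psi_i:\frakg_k\to\End(\frakg_k)$ are homogeneous $H$-equivariant polynomial maps.
\end{lemma}

\begin{proof}
The basic invariants $b_i$ have degree $\leq h$. They form a regular sequence which generates the radical ideal $I$ of the nilpotent cone \cite[\S 7]{Jan2}. A nilpotent element is conjugate into the nilradical of a Borel subalgebra, and roots have height at most $h-1$. So $(\ad\xi)^{2h-1}$ lies in $(I\otimes\End\frakg_k)^H$. The Koszul complex gives a finite left resolution of $Z=\ker(\bigoplus_ik[\frakg]\to I)$ by sums of copies of $k[\frakg]$. These have good filtrations by Lemma \ref{schur}, so $Z$ has one as well. Hence $H^1(H,Z\otimes\End\frakg_k)=0$, and the element lifts to an invariant of $\bigoplus_ik[\frakg]\otimes\End\frakg_k$.
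\end{proof}

\begin{lemma}\label{traces}
There are finite free $H$-modules $V_1,\dots,V_t$ such that, for $1\leq e\leq h$, the invariants of degree $e$ in $\calO[\frakg]$ are spanned by the functions $\xi\mapsto\tr_{V_i}(\xi^e)$.
\end{lemma}

\begin{proof}
Let $\mathfrak t$ be the Lie algebra of a split maximal torus. The restriction $\calO[\frakg]^H\to\calO[\mathfrak t]^W$ is injective. Since $e!$ is invertible, $\calO[\mathfrak t]_e$ is spanned by the $e$-th powers of the weights. Since $|W|$ is invertible, $\calO[\mathfrak t]_e^W$ is spanned by the orbit sums $\sum_{\mu\in W\lambda}\mu^e$. These are integral combinations of the functions $\tr_{\nabla(\nu)}(\xi^e)$, of which finitely many suffice.
\end{proof}

We also need a substitute for the logarithm. Let $\chi_1,\dots,\chi_a$ be a basis of the character group of $H$. For $g\in H$ define $\ell(g)\in\frakz\oplus\frakg'$ by
$$d\chi_i(\ell(g))=\chi_i(g)-1,\qquad\kappa(\ell(g),\eta)=\tr((\Ad g-1)\ad\eta)\quad(\eta\in\frakg'),$$
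and put $\ell=0$ on the other components of $G$. Then $\ell:G\to\frakg$ is $H$-equivariant, $\ell(1)=0$, and $d\ell_1$ is the identity.

\subsection{Representations over $\Fpbar$}
We put $s=\lfloor3v/2\rfloor$ for the rest of the paper.

\begin{lemma}\label{finitefield}
Let $k=\Fpbar$ be an $\calO$-algebra.
\begin{enumerate}
\item Let $\rho:F\to G(k)$ be $G$-completely reducible, and let $\sigma$ be the semisimplification of the representation of $F$ on $V_0\otimes k$. Then $\ker\rho=\ker\sigma$.
\item Let $\sigma:F_m\to\GL_v(k)$ be semisimple. There is a split surjection $\theta:F_{s,m}\to F_m$ such that $\sigma\theta(x_i)=1$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The images of $\rho$ and $\sigma$ are finite.

(1) The group $\rho(\ker\sigma)$ is a normal $p$-subgroup of $\rho(F)$, hence $G$-completely reducible \cite[Theorem 3.10, \S 6.3]{BMR}. As $p\nmid|\Delta|$ it lies in $H(k)$, and so in the unipotent radical of a Borel subgroup of $H_k$. Therefore it is trivial.

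(2) A finite completely reducible subgroup of $\GL_v(k)$ is generated by $s$ elements \cite{KRo}. Choose $\gamma\in F_m^s$ whose image generates $\sigma(F_m)$, and words $u_i$ with $\sigma(x_i)=\sigma(u_i(\gamma))$. Put $\theta(z_j)=\gamma_j$ and $\theta(x_i)=x_iu_i(\gamma)^{-1}$. This map is surjective, and it splits because $F_m$ is free.
\end{proof}

\section{Invariant theory of the Lie algebra}\label{secLie}

We write $(z,\xi_1,\dots,\xi_m)$ for a point of $G^s\times\frakg^m$ and set
$$\calB(m)=\calO[G^s\times\frakg^m]^H=(\calO[G^s]\otimes\Sym(\frakg^*\otimes\calO^m))^H,\qquad\calP(m)=\calO[\frakg^m]^H.$$
These algebras are functorial in the module $\calO^m$. They are $\bbN^m$-graded by the degrees in the $\xi_i$, and \emph{degree} means total degree in the $\xi_i$. Thus $\calB(m)_0=\calA(s)$. For $I\subseteq\{1,\dots,m\}$, let $\calB(I)\subseteq\calB(m)$ be the subalgebra of functions of $z$ and $(\xi_i)_{i\in I}$. The constants $n_1,\dots,n_4$ of this section do not depend on $m$.

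\subsection{Generators and relations}
Let $U\subseteq\GL_m$ be the upper unitriangular group, and order weights lexicographically. For a polynomial $\GL_m$-module $M$ of given degree, let $M_{\leq\lambda}$ be the largest submodule all of whose weights are $\leq\lambda$. If $M$ has a good filtration, then ordering it by increasing highest weight gives
\begin{equation}\label{canonical}
\gr_\lambda M\cong M^U_\lambda\otimes\nabla_m(\lambda).
\end{equation}
This isomorphism is natural in $M$. For an algebra it is multiplicative with respect to the Cartan products $\nabla_m(\lambda)\otimes\nabla_m(\mu)\to\nabla_m(\lambda+\mu)$, which are surjective. See \cite[\S 15]{Gro} over a field and \cite{FvdK} over a ring.

\begin{lemma}\label{cauchy}\phantom{a}
\begin{enumerate}
\item $\calB(m)$ has a good filtration as a $\GL_m$-module. So does $\calP(rm)$ for every $r$, where $\GL_m$ acts diagonally on $(\calO^m)^{\oplus r}$.
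\item $\calB(m)_n$ is spanned by the elements $g(z,\xi_{i_1},\dots,\xi_{i_n})$ with $g\in\calB(n)$ multilinear.
\item The algebra $E=\calB(m)^U$ is the same for all $m\geq d$, and it is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Sym^n(X\otimes\calO^m)$ has a functorial filtration with quotients $L_\lambda(X)\otimes L_\lambda(\calO^m)$ for $|\lambda|=n$ \cite[III.1.4]{ABW}. Take $X=\frakg^*$ and tensor with $\calO[G^s]$. By Lemma \ref{schur} and (I), taking $H$-invariants gives a functorial filtration of $\calB(m)_n$ with quotients $(\calO[G^s]\otimes L_\lambda\frakg^*)^H\otimes L_\lambda(\calO^m)$. The same argument with $X=(\frakg^*)^{\oplus r}$ applies to $\calP(rm)$. This proves (1). Part (2) follows because $L_\lambda(\calO^m)$ is a functorial quotient of $(\calO^m)^{\otimes n}$. Finally, $\Sym(\frakg^*\otimes\calO^m)^U$ is generated by the minors $\bigwedge^c\frakg^*\otimes(e_1\wedge\dots\wedge e_c)$ with $c\leq d$ \cite{DP}. So (3) follows from (II).
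\end{proof}

The algebra $E=\bigoplus_\lambda E_\lambda$ is graded by partitions with at most $d$ parts, and $E_0=\calA(s)$. We fix generators $b_j\in E_{\lambda_j}$ of $E$ over $E_0$, with $1\leq j\leq q$ and $\lambda_j\neq0$. For $m\geq d$ we have
\begin{equation}\label{segre}
\gr\calB(m)=\bigoplus_\lambda E_\lambda\otimes\nabla_m(\lambda).
\end{equation}

\begin{proposition}\label{bounded}
There is $n_1\geq1$ such that, for all $m$, the $\calA(s)$-algebra $\calB(m)$ and the $\calO$-algebra $\calP(m)$ have presentations with generators and relations of degree $\leq n_1$.
\end{proposition}

\begin{proof}
We treat $\calB(m)$; for $\calP(m)$ omit the factor $G^s$. As $\calB(m)$ is a graded retract of $\calB(m+1)$, we may assume $m\geq d$. Let the kernel of $E_0[y_1,\dots,y_q]\to E$, $y_j\mapsto b_j$, be generated by finitely many elements $\rho_i$ of weights $\mu_i$. By \eqref{segre} we get a surjection
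$$E_0\otimes\bigoplus_{a\in\bbN^q}\nabla_m\Big(\sum_ja_j\lambda_j\Big)\longrightarrow\gr\calB(m).$$
Since Cartan products are surjective, its kernel is generated by the modules $\rho_i\otimes\nabla_m(\mu_i)$. Over any field the direct sum on the left is generated by the $\nabla_m(\lambda_j)$, with quadratic relations; see \cite{KRa} and \cite[\S 3.5]{BK}. Its graded pieces are finite free, so the same holds over $\calO$ by Nakayama's lemma. Thus $\gr\calB(m)$ is presented in degrees at most $\max(2|\lambda_j|,|\mu_i|)$. The filtration is multiplicative and finite in each degree, so this presentation lifts to $\calB(m)$.
\end{proof}

\subsection{A uniform Nullstellensatz}
Words $u_1,\dots,u_r$ in $z$ define a $\GL_m$-equivariant homomorphism $\epsilon:\calP(rm)\to\calB(m)$, given by evaluation at the elements $\Ad(u_j(z))\xi_i$.

\begin{proposition}\label{nullstellensatz}
There are words $u_1,\dots,u_r$ and an integer $n_2\geq1$ such that, for all $m$, the ideal $I(m)=\calB(m)\cdot\epsilon(\calP(rm)_+)$ contains $\calB(m)_n$ for all $n\geq n_2$.
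\end{proposition}

\begin{proof}
\underline{Step 1: $m=d$.} Let $(z,\xi)$ be a geometric point of $G^s\times\frakg^d$ at which $\epsilon(\calP(rd)_+)$ vanishes for every finite list of words. Let $\mathfrak u$ be the span of all $\Ad(u(z))\xi_i$. By (I) and the Hilbert--Mumford criterion, some cocharacter of $H$ contracts $\mathfrak u$ to $0$. The entries of $z$ normalize $\mathfrak u$. By the theorem on optimal destabilizing parabolic subgroups \cite[Theorem 4.5]{BMRT}, we can choose the cocharacter $\lambda$ so that $\lim_{t\to0}\lambda(t)z\lambda(t)^{-1}$ exists. Then $(z,\xi)$ and $(z,0)$ have the same limit under $\lambda$, and so $b_j(z,\xi)=b_j(z,0)=0$. By (II) we conclude that, for a suitable finite list of words, every $b_j$ has a power in $I(d)$. We fix this list.

\underline{Step 2: lifting to highest weight vectors.} Put $M(m)=\calB(m)\otimes\calP(rm)_+$. It has a good filtration by Lemma \ref{cauchy}. Multiplication gives a surjection of $\GL_d$-algebras $\calO\oplus M(d)\to\calO\oplus I(d)$. Under a surjection of $\GL_d$-algebras, every invariant of the target has a power which lifts to an invariant \cite{FvdK}. The same holds for $U$-invariants, because $S^U=(S\otimes\calO[\GL_d]^U)^{\GL_d}$ for flat $S$. Taking a weight component of the lift, we find for each $j$ an integer $k_j\geq1$ such that $b_j^{k_j}$ is the image of an element of $M(d)^U$ of weight $k_j\lambda_j$.

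\underline{Step 3: general $m$.} We may assume $m\geq d$. The group $U\subseteq\GL_m$ preserves $\calO^d\subseteq\calO^m$, so the lifts of Step 2 are $U$-invariant in $M(m)$. By the naturality of \eqref{canonical}, the ideal $\gr I(m)$ of $\gr\calB(m)$ contains all of $b_j^{k_j}\otimes\nabla_m(k_j\lambda_j)$. If $|\lambda|$ is large, then $E_\lambda$ lies in the ideal of $E$ generated by the $b_j^{k_j}$. By \eqref{segre} and the surjectivity of Cartan products, $\gr I(m)$ then contains $\gr_\lambda\calB(m)$.
\end{proof}

\subsection{Products of invariants}
Let $P_n\subseteq\calP(n)$ be the module of multilinear invariants. We call an element of $P_e$ \emph{basic} if it is symmetric and $1\leq e\leq h$. Let $Q_n\subseteq P_n$ be spanned by the following elements:
\begin{enumerate}
\item[(a)] $g([\xi_i,\xi_j],(\xi_l)_{l\neq i,j})$, where $i\neq j$ and $g\in P_{n-1}$;
\item[(b)] $c((\xi_i)_{i\in I})\cdot g((\xi_i)_{i\notin I})$, where $c$ is basic and $g\in P_{n-|I|}$.
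\end{enumerate}
The product of an element of $Q_n$ with an element of $P_{n'}$ in other variables lies in $Q_{n+n'}$.

\begin{proposition}\label{products}
We have $Q_n=P_n$ for all $n\geq n_3:=n_1(d+1)(2h-1)$.
\end{proposition}

\begin{proof}
The modules $P_n$ and the modules of basic elements are finite over $\calO$ and commute with base change. So we may work over an algebraically closed field.

By Proposition \ref{bounded}, $P_n$ is spanned by products $f_1\cdots f_k$ of multilinear invariants of degree $\leq n_1$ in disjoint sets of variables. Here $k\geq(d+1)(2h-1)$. Using $\frakg=\frakz\oplus\frakg'$, we may assume that each factor is a linear form on $\frakz$ or factors through $\frakg'$. Linear forms on $\frakz$ are basic, so we may assume that all factors are of the second kind.

Let $\eta_j$ be one of the variables of $f_j$. As $\kappa$ is perfect on $\frakg'$, there is an equivariant multilinear $\frakg'$-valued function $\phi_j$ of the other variables of $f_j$ such that
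$$f_j=\tr(a_j),\qquad a_j=\ad\eta_j\circ\ad\phi_j.$$
The antisymmetrizer vanishes on $\frakg^{\otimes(d+1)}$. The resulting trace identity writes a product of $d+1$ traces of endomorphisms of $\frakg$ as an integral combination of products of fewer traces, in which each of the endomorphisms occurs once. Applying it repeatedly, we write $f_1\cdots f_k$ as a combination of products of at most $d$ traces. In each product some trace contains at least $r=2h-1$ of the $a_j$. It therefore suffices to show that $\tr(a_1\cdots a_e)\in Q$ when $e\geq r$.

By equivariance we have
$$[\ad\eta,\ad\phi(\xi_1,\dots,\xi_l)]=\sum_i\ad\phi(\xi_1,\dots,[\eta,\xi_i],\dots,\xi_l),\qquad[\ad\eta,\ad\eta']=\ad[\eta,\eta'].$$
So moving a factor $\ad\eta_j$ past another factor changes the trace by elements of type (a). Since $r!$ is invertible, we obtain
$$\tr(a_1\cdots a_e)\equiv\frac1{r!}\tr\Big(\sum_{\sigma\in S_r}\ad\eta_{\sigma(1)}\cdots\ad\eta_{\sigma(r)}\circ\Psi\Big)\pmod Q,$$
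where $\Psi$ is an equivariant multilinear function of the remaining variables. The sum over $S_r$ is the full polarization of $(\ad\eta)^r$. By Lemma \ref{nilpotent} it is a sum of products of basic invariants with equivariant multilinear maps. Hence the right hand side is a sum of elements of type (b).
\end{proof}

A \emph{Lie monomial} is an iterated bracket of elements $\Ad(u(z))\xi_i$, where $u$ is a word. It is a homogeneous $H$-equivariant map $G^s\times\frakg^m\to\frakg$.

\begin{theorem}\label{graded}
There is $n_4$ such that, for all $m$, the $\calO$-module $\calB(m)$ is spanned by the elements
$$c\cdot g(z,X_1,\dots,X_n),$$
where $n\leq n_4$, the element $g\in\calB(n)$ is multilinear, the $X_i$ are Lie monomials, and $c$ is a possibly empty product of basic invariants evaluated at Lie monomials.
\end{theorem}

\begin{proof}
Put $n_4=n_3(n_1+n_2)$. The span in question is stable under substituting Lie monomials for the $\xi_i$, and under multiplication by basic invariants evaluated at Lie monomials. By Lemma \ref{cauchy}(2) it suffices to show that it contains every multilinear $g\in\calB(n)$. We use induction on $n$ and may assume $n>n_4$.

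By Proposition \ref{bounded}, $g$ is a sum of products of $n_3$ elements of degree $\geq n_2$. By Proposition \ref{nullstellensatz} it therefore lies in $\calB(n)\cdot\epsilon(\calP(rn)_{\geq n_3})$. Taking multilinear components, we write $g$ as a sum of terms
$$g'\cdot f\big(\Ad(u_{j_1}(z))\xi_{i_1},\dots,\Ad(u_{j_e}(z))\xi_{i_e}\big)$$
with $f\in P_e$, $e\geq n_3$, and $g'$ multilinear in $\xi_i$ for the remaining indices $i$. By Proposition \ref{products} we may assume that $f$ is of type (a) or (b). In case (a) the term arises from a multilinear element of $\calB(n-1)$ by substituting Lie monomials. In case (b) it is a basic invariant, evaluated at Lie monomials, times a multilinear element of smaller degree. The inductive hypothesis applies in both cases.
\end{proof}

\section{The first fundamental theorem}\label{secFFT}

\subsection{Expansion along $G^s\times\{1\}$}
Let $\calJ\subseteq\calO[G^{s+m}]$ be the ideal of $G^s\times\{1\}^m$. Put $J_j=(\calJ^j)^H$ and $J=J_1$. We write $J(m)$ for $J$ when $m$ has to be specified. It is the kernel of the map $\calA(F_{s,m})\to\calA(s)$ given by $x_i\mapsto1$. Applying $\ell$ to the last $m$ coordinates gives an $\calA(s)$-algebra homomorphism $\ell^*:\calB(m)\to\calA(F_{s,m})$.

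\begin{lemma}\label{expansion}\phantom{a}
\begin{enumerate}
\item The map $\ell^*$ induces isomorphisms $\calB(m)/\calB(m)_{\geq j}\cong\calA(F_{s,m})/J_j$ and $\calB(m)_j\cong J_j/J_{j+1}$.
\item We have $J^j\subseteq J_j$, and for every $i$ there is $j$ with $J_j\subseteq J^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\ell_1$ is the identity, $\calO[G^{s+m}]=\ell^*\calO[G^s\times\frakg^m]_{<j}\oplus\calJ^j$ as $H$-modules, with $\ell^*$ injective on the first summand. Taking invariants gives (1). By (II) the algebra $\bigoplus_jJ_j$ is finitely generated. If it is generated in degrees $\leq e$, then $J_{ie}\subseteq J^i$.
\end{proof}

For $f\in J_j$ we call its class in $\calB(m)_j$ the \emph{leading term}. Let $K\subseteq F_{s,m}$ be the normal closure of $x_1,\dots,x_m$. To a Lie monomial $X$ of degree $e$ we attach an element $y_X\in K$, by replacing $\Ad(u(z))\xi_i$ by $u(z)x_iu(z)^{-1}$ and brackets by group commutators. View $y_X$ as a point of $G$ with values in $\calO[G^{s+m}]$. By induction on $e$, computing in $\GL(V_0)$, one finds
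\begin{equation}\label{commutator}
y_X\equiv1\pmod{\calJ^e},\qquad y_X\equiv1+X\pmod{\calJ^{e+1}}.
\end{equation}
Here the kernel of reduction from $\calJ^{e+1}$ to $\calJ^e$ is identified with $\frakg\otimes\calJ^e/\calJ^{e+1}$.

\subsection{Determinants}
For a finite free $G$-module $V$, let $\calC_V(F)$ be the span of the coefficients of the polynomials $\det_V(\sum_it_iw_i)$ with $w_i\in F$. As the determinant is multiplicative, this is a subalgebra of $\calA(F)$. Each coefficient involves at most $\operatorname{rank}V$ of the $w_i$, so $\calC_V$ is finitely spanned.

\begin{lemma}\label{components}
The subfunctor $\calC_\Delta(F)=\calO[\Hom(F,\Delta)]$ of $\calA$ is finitely spanned.
\end{lemma}

\begin{proof}
Let $\varphi:F\to\Delta$ be a homomorphism. The image of $\ker\varphi$ in $\Delta^{\Hom(F,\Delta)}$ is a finite group of order invertible in $\calO$. Let $e\in\calO[F]$ be the average of a set of representatives in $\ker\varphi$ for this image. For every $\psi:F\to\Delta$, the element $\psi(e)$ is the idempotent attached to the subgroup $\psi(\ker\varphi)$. Its determinant on the regular representation $V=\calO[\Delta]$ is $1$ if $\psi(\ker\varphi)=1$, and $0$ otherwise. This function of $\psi$ lies in $\calC_V(F)$. Multiply it by the indicator function of the condition that $\psi$ and $\varphi$ agree on a set of representatives of $F/\ker\varphi$. The latter is a substitution of an element of $\calO[\Delta^{|\Delta|}]$, and the product is the indicator function of $\varphi$.
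\end{proof}

For a finite free $H$-module $V$ of rank $n$, extend the coefficients of $\det_V(t_1g_1+\dots+t_ng_n)$ by zero from $H^n$ to $G^n$. Let $\calC'_V(F)$ be the $\calC_\Delta(F)$-span of their substitutions. Over the locus attached to $\varphi:F\to\Delta$ it is the span of the coefficients of all $\det_V(\sum t_iw_i)$ with $w_i\in\ker\varphi$. So it is a subalgebra, and it is finitely spanned by Lemma \ref{components}. With $V_1,\dots,V_t$ as in Lemma \ref{traces}, we put
$$\calC=\calC_\Delta\cdot\calC_{V_0}\cdot\calC'_{V_1}\cdots\calC'_{V_t}.$$
This is a finitely spanned subfunctor of subalgebras of $\calA$. By (III), $\calC(F)$ is a finitely generated $\calO$-algebra and $\calA(F)$ is finite over it.

Let $\calM(F)\subseteq\calA(F)$ be the $\calC(F)$-submodule generated by the substitutions of all elements of $\calA(s+n_4)$. This defines a subfunctor of $\calA$.

\begin{proposition}\label{dense}
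For all $m$ and $j$ we have $\calA(F_{s,m})=\calM(F_{s,m})+J_j$.
\end{proposition}

\begin{proof}
It suffices to show that each element listed in Theorem \ref{graded} is the leading term of an element of $\calM(F_{s,m})$. By \eqref{commutator}, the element $g(z,X_1,\dots,X_n)$ is the leading term of $(\ell^*g)(z,y_{X_1},\dots,y_{X_n})$, which lies in $\calM(F_{s,m})$.

On the locus where all $x_i$ lie in $H$, consider the function
$$\sum_{\sigma\in S_e}\tr_{V_i}\big((y_{X_{\sigma(1)}}-1)\cdots(y_{X_{\sigma(e)}}-1)\big),$$
and extend it by zero. It lies in $\calC(F_{s,m})$. By \eqref{commutator} its leading term is the full polarization of $\tr_{V_i}(\xi^e)$, evaluated at $X_1,\dots,X_e$. By Lemma \ref{traces} these polarizations span the basic invariants. As leading terms are multiplicative, the claim follows.
\end{proof}

\subsection{A spanning invariant}

\begin{theorem}\label{FFT}
There are $N$ and $\tau\in\calA(N)$ with $\tau(1,\dots,1)=1$ such that, for every $F$, the $\calO$-module $\calA(F)$ is spanned by the $\tau(w)$ with $w\in F^N$.
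\end{theorem}

\begin{proof}
We first show that $\calM=\calA$. By Nakayama's lemma it suffices to prove
\begin{equation}\label{nakayama}
\calA(F)=\calM(F)+\frakm\calA(F)
\end{equation}
for every maximal ideal $\frakm$ of $\calC(F)$. Its residue field is finite, and we embed it in $k=\Fpbar$. By (IV), every prime of $\calA(F)$ above $\frakm$ comes from a $G$-completely reducible representation $\rho:F\to G(k)$ compatible with this embedding. The characteristic polynomials on $V_0$ have coefficients in $\calC(F)$. So the semisimplification $\sigma$ of $F$ acting on $V_0\otimes k$ through $\rho$ depends only on $\frakm$.

Write $F=F_m$ and choose $\theta:F_{s,m}\to F$ as in Lemma \ref{finitefield}(2). The induced map $\calA(F_{s,m})\to\calA(F)$ is surjective and respects $\calC$ and $\calM$. Hence \eqref{nakayama} follows from the same statement for the preimage of $\frakm$. We may thus assume that $F=F_{s,m}$ and that $\sigma(x_i)=1$ for all $i$. By Lemma \ref{finitefield}(1), every $\rho$ as above satisfies $\rho(x_i)=1$. So every prime above $\frakm$ contains $J$. By Lemma \ref{expansion}(2) we get $J_j\subseteq\frakm\calA(F)$ for large $j$. Now \eqref{nakayama} follows from Proposition \ref{dense}.

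Choose finitely many generators of the $\calC(F_{s+n_4})$-module $\calA(s+n_4)$. Then $\calA=\calM$ is the product of $\calC$ with the subfunctor spanned by their substitutions, so it is finitely spanned. Let it be spanned by $1$ and the substitutions of $f_1,\dots,f_a$. Subtracting constants, we may assume $f_i(1,\dots,1)=0$. Put $\tau=1+\sum_if_i(x^{(i)})$ with disjoint tuples of variables $x^{(i)}$. Setting all tuples, or all but one, equal to $1$ recovers $1$ and the $1+f_i$.
\end{proof}

\begin{remark}\label{necessary}
Theorem \ref{FFT} fails for $G=\bbZ/p$ if $p$ is not invertible in $\calO$. Modulo $p$, the ring $\calA(m)$ consists of the polynomial functions on $\mathbb F_p^m$, and substitutions are linear changes of variables. These do not raise the degree, whereas $x_1\cdots x_m$ has degree $m$.
\end{remark}

\section{The second fundamental theorem}\label{secSFT}

We fix $N$ and $\tau$ as in Theorem \ref{FFT}. The function $\tau$ lies in $C^{\otimes N}$ for a finite submodule $C\subseteq\calO[G]$ stable under translation. So there is a finite free $G$-module $V$, of rank $v'$ say, such that $\tau$ is the restriction to $G^N$ of a multilinear form on $\End(V)^N$. Put $n_5=\max(N,n_1)$ and
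$$N'=\max(2N,\ N+2v'+1,\ 2v,\ s+n_5+1).$$

\subsection{Truncated pseudocharacters}

\begin{definition}
For a group $\Gamma$, let $\tA(\Gamma)$ be the commutative $\calO$-algebra generated by symbols $[f,\gamma]$ with $f\in\calA(n)$, $\gamma\in\Gamma^n$ and $n\leq N'$, subject to the following relations. For fixed $\gamma$ the map $f\mapsto[f,\gamma]$ is a homomorphism of $\calO$-algebras. Moreover $[f(w),\gamma]=[f,w(\gamma)]$ for every tuple of words $w$ for which both sides are defined.
\end{definition}

A homomorphism $\tA(\Gamma)\to R$ is a family $(\Theta_n)_{n\leq N'}$ as in Theorem \ref{ThmC}. There is a natural surjection $\tA(F)\to\calA(F)$, which is an isomorphism if $F$ has rank $\leq N'$. Since $N'\geq2N$, Theorem \ref{FFT} shows that $\tA(F)$ is spanned as an $\calO$-module by the $[\tau,w]$ with $w\in F^N$.

\begin{lemma}\label{fingen}
The $\calO$-algebra $\tA(F)$ is finitely generated.
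\end{lemma}

\begin{proof}
Extend $w\mapsto[\tau,w]$ to a multilinear map $\calO[F]^N\to\tA(F)$. Let $\mathfrak a\subseteq\calO[F]$ be the two-sided ideal generated by the values of the standard polynomial of degree $2v'$. The map vanishes when one argument lies in $\mathfrak a$. Indeed, by the Amitsur--Levitzki theorem this is an identity in $\calA(N+2v'+1)$. Likewise, if $\sigma_i\in\calA(1)$ are the coefficients of the characteristic polynomial on $V$, the Cayley--Hamilton theorem gives
$$\sum_{i=0}^{v'}(-1)^i\,[\sigma_i,\omega]\cdot[\tau,(\dots,a\,\omega^{v'-i}\,b,\dots)]=0\qquad(a,b,\omega\in F).$$
By Shirshov's height theorem \cite[Chapter 2]{KKR}, there are a finite set $\Omega\subseteq F$ and an integer $e$ such that $\calO[F]/\mathfrak a$ is spanned by the products $\omega_1^{k_1}\cdots\omega_e^{k_e}$ with $\omega_i\in\Omega$ and $k_i\geq0$. The displayed relation reduces all exponents below $v'$. So $\tA(F)$ is finite over the subalgebra generated by the $[\sigma_i,\omega]$ with $\omega\in\Omega$.
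\end{proof}

Let $\tJ$ be the kernel of the retraction $\tA(F_{s,m})\to\tA(F_s)=\calA(s)$ given by $x_i\mapsto1$. It contains $[f,(z,y)]$ for $f\in J(n)$, $y\in K^n$ and $s+n\leq N'$.

\begin{lemma}\label{tangent}\phantom{a}
\begin{enumerate}
\item $\tJ$ is spanned by the elements $[f,(z,y)]$ with $f\in J(N)$ and $y\in K^N$.
\item The map $\ell^*$ lifts to an $\calA(s)$-algebra homomorphism $\psi:\calB(m)\to\tA(F_{s,m})$ such that $\tJ=\psi(\calB(m)_+)+\tJ^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write a tuple $w\in F_{s,m}^N$ as $w_i=y_iu_i(z)$ with $y_i\in K$. Then $[\tau,w]=[\tau,u(z)]+[f,(z,y)]$, where $f=\tau(x_1u_1(z),\dots,x_Nu_N(z))-\tau(u(z))$ lies in $J(N)$.

(2) For $|I|\leq n_5$ let $F_{s,I}\subseteq F_{s,m}$ be generated by $z$ and $(x_i)_{i\in I}$. We have compatible homomorphisms
$$\calB(I)\xrightarrow{\ \ell^*\ }\calA(F_{s,I})=\tA(F_{s,I})\longrightarrow\tA(F_{s,m}).$$
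By Proposition \ref{bounded}, $\calB(m)$ is presented by its multihomogeneous elements and relations of degree $\leq n_1$. Each of these involves at most $n_1$ of the variables $\xi_i$. So the maps glue to a homomorphism $\psi$, which sends $\calB(m)_+$ into $\tJ$.

Lemma \ref{expansion} and Proposition \ref{bounded} give, for every $n$,
\begin{equation}\label{modsquare}
J(n)=\ell^*\calB(n)_++J(n)^2=\sum_{|I|\leq n_1}\ell^*\calB(I)_++J(n)^2.
\end{equation}
Put $L=\psi(\calB(m)_+)+\tJ^2$. By (1) it suffices to show that $[f,(z,y)]\in L$ for all $f\in J(n)$ and $y\in K^n$ with $n\leq n_5$. Write each $y_i$ as a product of elements $u(z)x_j^{\pm1}u(z)^{-1}$. We use induction on the total number of such factors, and discard empty products.

As long as some entry of $y$ has more than one factor, we split it into two entries and change $f$ accordingly. We stop when no such entry is left, or when there are $n_5+1$ entries. If we stop with at most $n_5$ entries, each has one factor. The element then comes from the ideal $J$ of $\calA(F_{s,I})$ for some $I$ with $|I|\leq n_5$, so it lies in $L$ by the first equality in \eqref{modsquare}. Otherwise we apply \eqref{modsquare} with $n=n_5+1$, which is allowed since $s+n_5+1\leq N'$. Modulo $\tJ^2$, it writes our element as a sum of elements which each omit at least one entry. These have fewer factors and lie in $L$ by induction.
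\end{proof}

\subsection{Finite presentation}

\begin{theorem}\label{SFT}
For every $F$ the map $\tA(F)\to\calA(F)$ is an isomorphism. Consequently, for every group $\Gamma$, every homomorphism $\tA(\Gamma)\to R$ comes from a unique $G$-pseudocharacter.
\end{theorem}

\begin{proof}
Let $\mathfrak k(F)$ be the kernel and let $\frakm$ be a maximal ideal of $\tA(F)$. We show that $\mathfrak k(F)_\frakm=0$. By Lemma \ref{fingen}, $\frakm$ is the kernel of a homomorphism $\Theta:\tA(F)\to k=\Fpbar$.

\underline{Step 1: reduction to $F_{s,m}$.} Applying $\Theta$ to the coefficients of $\det_{V_0}(\sum t_iw_i)$ defines a homogeneous polynomial law of degree $v$ on $k[F]$. It is multiplicative, because each coefficient of the required identity involves at most $2v\leq N'$ elements of $F$. By \cite[Theorem 2.12]{Che} it is the determinant of a semisimple representation $\sigma:F\to\GL_v(k)$.

Write $F=F_m$, and choose $\theta:F_{s,m}\to F$ as in Lemma \ref{finitefield}(2). As $\theta$ splits, the surjection $\tA(F_{s,m})\to\tA(F)$ maps $\mathfrak k(F_{s,m})$ onto $\mathfrak k(F)$. So we may replace $\frakm$ by its preimage, and assume that $F=F_{s,m}$ and $\sigma(K)=1$.

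\underline{Step 2: $\tJ\subseteq\frakm$.} Let $y\in K^N$ and pull $\Theta$ back along the map $F_{s,N}\to F$ with $z\mapsto z$ and $x_i\mapsto y_i$. Since $s+N\leq N'$, we get a homomorphism $\calA(F_{s,N})\to k$. By (IV) it comes from a $G$-completely reducible representation $\rho$. The action of $F_{s,N}$ on $V_0\otimes k$ through $\rho$ has the same determinant as the pullback of $\sigma$. So its semisimplification is trivial on the $x_i$, and $\rho(x_i)=1$ by Lemma \ref{finitefield}(1). Hence $\Theta([f,(z,y)])=0$ for all $f\in J(N)$. The claim follows from Lemma \ref{tangent}(1).

\underline{Step 3: conclusion.} By Lemma \ref{tangent}(2) we have $\tA(F)=\psi(\calB(m))+\tJ^j$ for all $j$. Let $a\in\mathfrak k(F)$ and $i\geq1$. Write $a=\psi(b)+a'$ with $a'\in\tJ^{in_1}$. Then $\ell^*b\in J^{in_1}\subseteq J_{in_1}$. By Lemma \ref{expansion}(1) and Proposition \ref{bounded} we get $b\in\calB(m)_{\geq in_1}\subseteq\calB(m)_+^i$. Thus $a\in\tJ^i\subseteq\frakm^i$. This holds for all $i$, and $\tA(F)$ is noetherian. So $\mathfrak k(F)_\frakm=0$ by Krull's intersection theorem.

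For the last assertion, a tuple $\gamma\in\Gamma^m$ gives a homomorphism $\calA(m)=\tA(F_m)\to\tA(\Gamma)\to R$. These are compatible with all substitutions, so they form the required pseudocharacter. It is unique by Theorem \ref{FFT}.
\end{proof}

\begin{corollary}\label{fp}
The $\calF$-$\calO$-algebra $\calA$ is finitely presented.
\end{corollary}

\begin{proof}
Call a map between powers of a group \emph{elementary} if it permutes, repeats or omits entries, or multiplies two of them. Let $\calA'$ be the $\calF$-$\calO$-algebra which is universal for homomorphisms $\calA(n)\to\calA'(F_n)$, $n\leq2N'+1$, compatible with the elementary substitutions in these ranks. It is finitely presented, because each $\calA(n)$ is and only finitely many substitutions are involved.

The substitutions with which these homomorphisms are compatible are closed under composition and under inverses of automorphisms. In ranks $\leq2N'$ they include $(\dots,g,g')\mapsto(\dots,g,gg')$, and hence also its inverse. With these operations we can append to a tuple of length $\leq N'$ any $N'$ words in its entries, and then omit the original entries. So the homomorphisms are compatible with all substitutions in ranks $\leq N'$. By Theorem \ref{SFT} they define a section $\calA\to\calA'$ of the natural map $\calA'\to\calA$. A retract of a finitely presented algebra is finitely presented.
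\end{proof}

\section{$G$-pseudocharacters and their deformations}\label{secPC}

\subsection{The functional equation}

\begin{theorem}\label{equation}
With $\tau$ as in Theorem \ref{FFT}, there is an equation of the form \eqref{FE} for which Theorem \ref{ThmA} holds.
\end{theorem}

\begin{proof}
Let $\mathcal T(F)=\calO[t_w\mid w\in F^N]$ be the free $\calF$-$\calO$-algebra on one generator in $N$ variables. Homomorphisms $\mathcal T\to\Map(\Gamma^\bullet,R)$ are the same as functions $T:\Gamma^N\to R$. By Theorem \ref{FFT} the map $\mathcal T\to\calA$, $t_w\mapsto\tau(w)$, is surjective. By Corollary \ref{fp} its kernel is generated by the substitutions of finitely many elements.

Let $x$ and $y$ be disjoint $N$-tuples of variables. By Theorem \ref{FFT} the kernel contains
\begin{equation}\label{two}
t_{(1,\dots,1)}-1\qquad\text{and}\qquad t_xt_y-\lambda_0(x,y),
\end{equation}
where $\lambda_0$ is a linear form in the $t_w$. Modulo the substitutions of these two elements, every element of $\mathcal T$ is congruent to a linear form. So the kernel is generated by \eqref{two} and finitely many linear forms $\lambda_1(u^{(1)}),\dots,\lambda_a(u^{(a)})$, which we write in disjoint tuples of new variables. Evaluating at the trivial representation shows that the coefficients of each $\lambda_i$ with $i\geq1$ sum to zero. Thus $\lambda_i(1,\dots,1)=0$ in $\mathcal T$.

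Consider the relation
$$t_xt_y=\lambda_0(x,y)+\sum_{i=1}^a\lambda_i(u^{(i)}),$$
which has the form \eqref{FE} and holds in $\calA$. Setting all $u^{(i)}$ equal to $1$ gives back $t_xt_y=\lambda_0(x,y)$. Setting all but one equal to $1$ then gives $\lambda_i=0$. So this relation and $t_{(1,\dots,1)}=1$ generate the kernel, which proves the bijection.

Finally, every $\Theta_m(f)$ is a finite linear combination of composites of $T$ with word maps $\Gamma^m\to\Gamma^N$. If $\Gamma$ is a topological group and $R$ a topological ring, it is therefore continuous as soon as $T$ is.
\end{proof}

\subsection{The universal deformation ring}
Let $\Lambda$ be the ring of integers of a $p$-adic field, and assume that it is an $\calO$-algebra. Over $\Lambda$-algebras, pseudocharacters for $G$ and for $G_\Lambda$ are the same \cite[\S 3.7]{Qua}. For a continuous pseudocharacter $\overline\Theta$ of a profinite group $\Gamma$ over the residue field of $\Lambda$, let $\Rps$ be the universal deformation ring of \cite[\S 5.1]{Qua}.

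\begin{theorem}\label{deformation}
Theorem \ref{ThmD} holds.
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{equation} and (IV). The first assertion of (2) is Theorem \ref{equation} for finite local $\Lambda$-algebras.

By construction, $\Rps$ is an inverse limit of finite $\Lambda$-algebras, each of which is generated by the values of the universal pseudocharacter. By Theorem \ref{FFT} each of them is spanned over $\Lambda$ by the values of the universal solution $T$. The continuous map $T:\Gamma^N\to\Rps$ extends to a continuous $\Lambda$-linear map $\Lambda[[\Gamma^N]]\to\Rps$. Its image is dense and compact, hence equal to $\Rps$.
\end{proof}

\end{document}
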